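\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\begin{document}

\title{A short proof of cutoff for the Bernoulli--Laplace urn model with many swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $(n,k)$ Bernoulli--Laplace model, two urns of $n$ balls each repeatedly trade $k$ randomly chosen balls. Eskenazis and Nestoridi proved, by a coupling in four stages, that for $k=o(n)$ the $\e$-mixing time is at most $\frac{n}{4k}\log n+\frac{3n}{k}\log\log n+O\big(\frac{n}{\e^4k}\big)$. We give a short elementary proof of the stronger bound $\frac{n}{4k}\log n+\frac{n}{2k}\log\frac2\e$, valid whenever $1\leq k\leq n/27$. The point is that, by Maclaurin's inequality, the $i$-th eigenvalue of the chain has modulus at most $\big(1-\frac{2k}{n}\big)^i$.
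\end{abstract}

\maketitle

{\footnotesize
\noindent{\em 2020 Mathematics Subject Classification.} Primary: 60J10; Secondary: 60C05, 05E30.

\noindent{\em Key words and phrases.} Bernoulli--Laplace model, mixing time, cutoff, Maclaurin's inequality.}

\section{Introduction}

A deck of $2n$ cards that is too large to hold can be mixed by shuffling its two halves separately, cutting $k$ cards from the top to the bottom, and starting over. Nestoridi and White \cite{NW} reduced the analysis of this procedure to that of the $(n,k)$ Bernoulli--Laplace urn model. Here $n$ red and $n$ white balls are shared between a left and a right urn, each of which holds $n$ balls. In one step, a uniformly random set of $k$ balls is drawn from each urn, independently, and the two sets trade places.

The number $X_t$ of red balls on the left after $t$ steps is a Markov chain on $\{0,\ldots,n\}$ with stationary law $\pi_n(j)=\binom nj^2/\binom{2n}{n}$. Writing $P^t_j$ for the law of $X_t$ given $X_0=j$, we set
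\[
d(t)=\max_{0\leq j\leq n}\|P_j^t-\pi_n\|_{\TV}
\qquad\text{and}\qquad
\tmix(\e)=\min\{t:\ d(t)\leq\e\}.
\]

For $k=1$, Diaconis and Shahshahani \cite{DS} established cutoff at $\frac n4\log n$. In that case there is also a probabilistic proof by Lacoin and Leblond \cite{LL}, and Olesker-Taylor and Schmid \cite{OS} have found the limit profile. For $k=o(n)$, the estimates of \cite{NW} determine the mixing time up to a factor of $2$. The factor was removed by Eskenazis and Nestoridi \cite[Theorem~1]{EN}, who showed that if $k=o(n)$ then
\begin{equation}\label{eq:EN}
\tmix(\e)\leq\frac{n}{4k}\log n+\frac{3n}{k}\log\log n+O\Big(\frac{n}{\e^4k}\Big),\qquad \e\in(0,1).
\end{equation}
Their method has since been adapted to $k$ of order $n$ by Alameda et al.\ \cite{ABB} and by Griffin et al.\ \cite{GHH}.

The purpose of this note is to give a short, self-contained proof of \eqref{eq:EN}, in a stronger form. For $1\leq k<n/2$, put
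\[
\theta=1-\frac{2k}{n}\qquad\text{and}\qquad t_*=\frac{\log n}{2\log(1/\theta)}.
\]

\begin{theorem}\label{main}
Let $1\leq k\leq n/27$. For every integer $t\geq1$,
\begin{equation}\label{eq:main1}
4d(t)^2\leq\big(1+\theta^{2t}\big)^{2n}-1.
\end{equation}
Consequently, for every $\e\in(0,1)$,
\begin{equation}\label{eq:main2}
\tmix(\e)\leq t_*+\frac{n}{2k}\log\frac2\e\leq\frac{n}{4k}\log n+\frac{n}{2k}\log\frac2\e.
\end{equation}
\end{theorem}

If $k=o(n)$, the hypothesis holds for all large $n$. Since $\frac12\log\frac2\e\leq\e^{-4}$, we recover \eqref{eq:EN}, and the $\log\log n$ term is not needed. Together with the usual second moment bound, included in Subsection~\ref{sec:lower}, the theorem gives cutoff at $t_*$ with window $n/k$. When $k=o(n)$ one has $t_*\sim\frac{n}{4k}\log n$.

The proof in \cite{EN} brings two copies of the chain together in four stages. It uses maximal inequalities, a hitting time estimate for the chain decomposed into single moves, path coupling, and a binomial approximation of hypergeometric laws. The papers \cite{ABB,GHH} combine a coupling with a local limit theorem. All three use only two nontrivial eigenvalues. The whole spectrum is known in terms of dual Hahn polynomials \cite{Del,KZ,NW}, but these expressions were considered in \cite{EN} too complicated for the $\ell_2$ method of \cite{DS}.

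We return to the $\ell_2$ method, and show that the eigenvalues obey the single inequality
\begin{equation}\label{eq:key}
|\lambda_i|\leq\theta^i,\qquad 0\leq i\leq n.
\end{equation}
The numbers $\theta^i$ are the eigenvalues one would get if each ball changed urns independently with probability $k/n$, so the $\ell_2$ sum can then be bounded by the binomial theorem. Inequality \eqref{eq:key} and its proof are the contribution of this note; the other ingredients are standard. The closest earlier estimate that we know is for the hypercube. Polyanskiy \cite[Section~2]{Pol} proved that the Krawtchouk polynomials satisfy $|K_k(i)/K_k(0)|\leq C\theta^i$ for $i\leq n/2$ and small $k/n$, using a three-term recurrence in one range of $i$ and a saddle point bound in the other. Our argument is different, and treats all $i$ at once.

\subsection*{Outline of the proof}
We keep track of the position of every ball, so that $d(t)$ is controlled by a trace (Subsection~\ref{sec:labelled}). Two steps remain.

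\smallskip
\noindent{\it Step 1.} The transition matrix acts triangularly on monomials. Its diagonal entries are $\lambda_i=\E(\xi_1\cdots\xi_i)$, for an explicit exchangeable random vector $\xi\in\{-1,0,1\}^n$.

\smallskip
\noindent{\it Step 2.} In the generating function $\E\prod_j(1+\xi_jz)$, we pair each factor $1-z$ with a factor $1+z$. The result is dominated, coefficient by coefficient, by $(1+z)^{n-3k}(1+z/3)^{3k}$, and hence by $(1+\theta z)^n$.

\smallskip
We have not tried to optimize the constant $27$. Some restriction is necessary in \eqref{eq:key}: formula \eqref{eq:lambda} below gives $|\lambda_n|=1/\binom nk$, which exceeds $\theta^n$ when $k=n/4$.

\begin{question}
For which pairs $(n,k)$ does \eqref{eq:key} hold?
\end{question}

\section{Preliminaries}

We need two classical tools, and recall both with their proofs.

\subsection{The labelled chain}\label{sec:labelled}
Name the balls $1,\ldots,2n$, the first $n$ being red. A configuration is a point of
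\[
\Omega=\big\{x\in\{0,1\}^{2n}:\ x_1+\cdots+x_{2n}=n\big\},
\]
where $x_v=1$ means that ball $v$ is on the left. The transition matrix $Q$ on $\Omega$ has $Q(x,y)=\binom nk^{-2}$ if $x$ and $y$ differ in exactly $2k$ coordinates, and $Q(x,y)=0$ otherwise. It is symmetric. It is also invariant under permutations of the coordinates, which act transitively on $\Omega$, so $Q^{2t}(x,x)$ does not depend on $x$. If $U$ is the uniform law on $\Omega$, the Cauchy--Schwarz inequality gives
\[
4\|Q^t(x,\cdot)-U\|_{\TV}^2\leq|\Omega|\sum_{y\in\Omega}\Big(Q^t(x,y)-\frac1{|\Omega|}\Big)^2=|\Omega|\,Q^{2t}(x,x)-1=\tr Q^{2t}-1.
\]
The map $x\mapsto x_1+\cdots+x_n$ sends $\Omega$ onto $\{0,\ldots,n\}$, the labelled chain to $(X_t)$, and $U$ to $\pi_n$. It cannot increase total variation distance, and we obtain the $\ell_2$ bound used in \cite{DS}:
\begin{equation}\label{eq:trace}
4d(t)^2\leq\tr Q^{2t}-1.
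\end{equation}

\subsection{Comparing polynomials}
For real polynomials $F=\sum_if_iz^i$ and $G=\sum_ig_iz^i$, write $F\preceq G$ if $|f_i|\leq g_i$ for all $i$. This relation is transitive. By the triangle inequality, $F_1\preceq G_1$ and $F_2\preceq G_2$ imply $F_1F_2\preceq G_1G_2$. We use the following case of Maclaurin's inequality \cite[Theorem~52]{HLP}.

\begin{lemma}\label{lem:maclaurin}
If $a_1,\ldots,a_n\geq0$ have average $a$, then $\prod_{j=1}^n(1+a_jz)\preceq(1+az)^n$.
\end{lemma}

\begin{proof}
Unless all the numbers equal $a$, two of them satisfy $a_r<a<a_s$. Replace these two by $a$ and $a_r+a_s-a$. Their sum is unchanged and their product grows by $(a-a_r)(a_s-a)$, so no coefficient of $\prod_j(1+a_jz)$ decreases. After at most $n$ replacements all the numbers equal $a$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $A$ and $B$ be independent uniformly random $k$-subsets of $\{1,\ldots,n\}$, and define
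\begin{equation}\label{eq:lambda}
\xi_j=1-\one_A(j)-\one_B(j),\qquad\lambda_i=\E(\xi_1\cdots\xi_i)
\end{equation}
for $1\leq i,j\leq n$, with $\lambda_0=1$. The next two subsections carry out the two steps of the outline.

\subsection{Finding the eigenvalues}
The spectrum of $Q$ is that of a matrix of the Johnson scheme \cite{Del}. We derive the form that we need by letting $Q$ act on polynomials of increasing degree, as is done for other chains by Cannings \cite{Can} and by Khare and Zhou \cite{KZ}.

\begin{lemma}\label{lem:spectrum}
For every integer $t\geq1$, we have $\tr Q^{2t}\leq\sum_{i=0}^n\binom{2n}{i}\lambda_i^{2t}$.
\end{lemma}

\begin{proof}
Let $V_i$ be the space of functions on $\Omega$ spanned by the products of at most $i$ distinct coordinates, and let $V_{-1}=\{0\}$. Then $m_i=\dim V_i-\dim V_{i-1}$ is at most $\binom{2n}{i}$. The products of $n$ distinct coordinates are the indicators of the points of $\Omega$, so $V_n$ contains every function.

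Let $f(x)=x_{v_1}\cdots x_{v_i}$, where $i\leq n$ and $v_1,\ldots,v_i$ are distinct. Given $x\in\Omega$, arrange the balls of each urn in slots $1,\ldots,n$, putting $v_j$ in slot $j$ of whichever urn contains it. Perform a step by trading the balls in the left slots $A$ for those in the right slots $B$. The indicator that $v_j$ ends up on the left is
\[
x_{v_j}\big(1-\one_A(j)\big)+(1-x_{v_j})\one_B(j)=\xi_jx_{v_j}+\one_B(j).
\]
Hence, for every $x\in\Omega$,
\[
(Qf)(x)=\E\prod_{j=1}^i\big(\xi_jx_{v_j}+\one_B(j)\big).
\]
The law of $(A,B)$ does not depend on $x$, so expanding the product gives $Qf-\lambda_if\in V_{i-1}$. In a basis adapted to $V_0\subseteq\cdots\subseteq V_n$, the matrix of $Q$ is therefore triangular, with $m_i$ diagonal entries $\lambda_i$ for each $i$. Thus $\tr Q^{2t}=\sum_{i=0}^nm_i\lambda_i^{2t}$, and the lemma follows.
\end{proof}

\subsection{Bounding the eigenvalues}

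\begin{proposition}\label{prop:key}
If $1\leq k\leq n/27$, then $|\lambda_i|\leq\theta^i$ for all $0\leq i\leq n$.
\end{proposition}

\begin{proof}
Let $J=|A\cap B|$. The vector $(\xi_1,\ldots,\xi_n)$ is exchangeable. It has $J$ entries equal to $-1$ and $n-2k+J$ entries equal to $1$, and the rest are zero. Therefore
\begin{equation}\label{eq:gf}
\sum_{i=0}^n\binom ni\lambda_iz^i=\E\prod_{j=1}^n(1+\xi_jz)=(1+z)^{n-2k}\,\E\big[(1-z^2)^J\big].
\end{equation}
For $0\leq m\leq k$, each of the $\binom km$ subsets of $A$ of size $m$ lies in $B$ with probability $\prod_{r=0}^{m-1}\frac{k-r}{n-r}\leq27^{-m}$. So $\E\binom Jm\leq\binom km27^{-m}$, which says that
\[
\E\big[(1-z^2)^J\big]\preceq\Big(1+\frac{z^2}{27}\Big)^k.
\]
Combine each of these $k$ quadratic factors with one factor $1+z$ from \eqref{eq:gf}, and note that
\[
(1+z)\Big(1+\frac{z^2}{27}\Big)=1+z+\frac{z^2}{27}+\frac{z^3}{27}\preceq1+z+\frac{z^2}{3}+\frac{z^3}{27}=\Big(1+\frac z3\Big)^3.
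\]
It follows that
\[
\sum_{i=0}^n\binom ni\lambda_iz^i\preceq(1+z)^{n-3k}\Big(1+\frac z3\Big)^{3k}\preceq(1+\theta z)^n.
\]
The last step is Lemma~\ref{lem:maclaurin}, since $n-3k$ ones and $3k$ thirds have average $(n-2k)/n=\theta$. Now compare the coefficients of $z^i$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By \eqref{eq:trace}, Lemma~\ref{lem:spectrum} and Proposition~\ref{prop:key},
\[
4d(t)^2\leq\sum_{i=1}^n\binom{2n}{i}\theta^{2ti}\leq\big(1+\theta^{2t}\big)^{2n}-1,
\]
which is \eqref{eq:main1}. Take $t=\big\lceil t_*+\frac{n}{4k}\log\frac{2}{\e^2}\big\rceil$. Since $\theta^{2t_*}=1/n$ and $\theta\leq e^{-2k/n}$, we have $2n\theta^{2t}\leq\e^2$. Hence $4d(t)^2\leq e^{\e^2}-1\leq2\e^2$, and so $\tmix(\e)\leq t$. Rounding up costs at most $1\leq\frac{n}{4k}\log2$, which gives the first inequality in \eqref{eq:main2}. The second holds because $\log(1/\theta)\geq2k/n$. \hfill$\Box$

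\subsection{Locating the cutoff}\label{sec:lower}
The proof of \eqref{eq:EN} is now complete. To deduce cutoff we add the matching lower bound, by the second moment method as in \cite{DS,NW}.

\begin{proposition}\label{prop:lower}
If $1\leq k<n/2$ and $\e\in(0,1)$, then $\tmix(\e)\geq t_*-\frac{n}{4k}\log\frac{8}{1-\e}$.
\end{proposition}

\begin{proof}
Start from $X_0=n$. Let $\sigma_v(t)$ be $1$ if ball $v$ is on the left at time $t$, and $-1$ otherwise. Given the configuration at time $t$, each ball moves with probability $k/n$. The moves of two balls $v\neq w$ are independent if $\sigma_v(t)\sigma_w(t)=-1$, and negatively correlated if $\sigma_v(t)\sigma_w(t)=1$. In both cases the conditional mean of $\sigma_v(t+1)\sigma_w(t+1)$ is at most $\theta^2\sigma_v(t)\sigma_w(t)$. So for distinct red balls $v,w$,
\[
\E\,\sigma_v(t)=\theta^t\qquad\text{and}\qquad\E\big(\sigma_v(t)\sigma_w(t)\big)\leq\theta^{2t}.
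\]
Thus $2X_t-n=\sum_{v\leq n}\sigma_v(t)$ has mean $n\theta^t$ and variance at most $n$. In equilibrium it has mean $0$ and variance $n^2/(2n-1)\leq n$. Chebyshev's inequality at the threshold $n\theta^t/2$ gives $d(t)\geq1-8/(n\theta^{2t})$. Hence $d(t)\leq\e$ forces $\theta^{2(t-t_*)}\leq8/(1-\e)$, and the claim follows from $\log(1/\theta)\geq2k/n$.
\end{proof}

\begin{remark}
Theorem~\ref{main} and Proposition~\ref{prop:lower} show that $\tmix(\e)=t_*+O_\e(n/k)$, uniformly in $1\leq k\leq n/27$. If $k=o(n)$, then
\[
t_*=\frac{n}{4k}\log n-\Big(\frac14+o(1)\Big)\log n,
\]
so $\tmix(\e)\sim\frac{n}{4k}\log n$ for each fixed $\e$. The window of order $n/k$ can be centered at $\frac{n}{4k}\log n$ precisely when $k=O(n/\log n)$. For larger $k$, the lower bound $\frac{n}{4k}\log n-O_\e(n/k)$ that \cite{EN} quotes from \cite{NW} must be read with $t_*$ as its leading term. This does not affect the upper bound \eqref{eq:EN}.
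\end{remark}

\begin{thebibliography}{GHH+23}

\bibitem[ABB+22]{ABB}
J.~S. Alameda, C.~Bang, Z.~Brennan, D.~P. Herzog, J.~Kritschgau and E.~Sprangel.
Cutoff in the Bernoulli--Laplace model with $O(n)$ swaps. arXiv:2203.08647, 2022.

\bibitem[Can74]{Can}
C.~Cannings. The latent roots of certain Markov chains arising in genetics: a new approach, I. Haploid models.
{\em Adv. in Appl. Probab.}, 6:260--290, 1974.

\bibitem[Del73]{Del}
P.~Delsarte. An algebraic approach to the association schemes of coding theory.
{\em Philips Res. Rep. Suppl.}, 10, 1973.

\bibitem[DS87]{DS}
P.~Diaconis and M.~Shahshahani. Time to reach stationarity in the Bernoulli--Laplace diffusion model.
{\em SIAM J. Math. Anal.}, 18:208--218, 1987.

\bibitem[EN20]{EN}
A.~Eskenazis and E.~Nestoridi. Cutoff for the Bernoulli--Laplace urn model with $o(n)$ swaps.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(4):2621--2639, 2020. arXiv:1805.07803.

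\bibitem[GHH+23]{GHH}
T.~Griffin, B.~Hall, J.~Hebner, D.~Herzog, D.~Selyuzhitsky, K.~Wong and J.~Wright.
Cutoff in the Bernoulli--Laplace model with unequal colors and urn sizes. arXiv:2308.08676, 2023.

\bibitem[HLP52]{HLP}
G.~H. Hardy, J.~E. Littlewood and G.~P\'olya. {\em Inequalities}. Cambridge University Press, second edition, 1952.

\bibitem[KZ09]{KZ}
K.~Khare and H.~Zhou. Rates of convergence of some multivariate Markov chains with polynomial eigenfunctions.
{\em Ann. Appl. Probab.}, 19:737--777, 2009.

\bibitem[LL11]{LL}
H.~Lacoin and R.~Leblond. Cutoff phenomenon for the simple exclusion process on the complete graph.
{\em ALEA Lat. Am. J. Probab. Math. Stat.}, 8:285--301, 2011.

\bibitem[NW19]{NW}
E.~Nestoridi and G.~White. Shuffling large decks of cards and the Bernoulli--Laplace urn model.
{\em J. Theoret. Probab.}, 32:417--446, 2019. arXiv:1606.01437.

\bibitem[OS24]{OS}
S.~Olesker-Taylor and D.~Schmid. Limit profile for the Bernoulli--Laplace urn. arXiv:2409.07900, 2024.

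\bibitem[Pol19]{Pol}
Y.~Polyanskiy. Hypercontractivity of spherical averages in Hamming space.
{\em SIAM J. Discrete Math.}, 33:731--754, 2019. arXiv:1309.3014.

\end{thebibliography}

\end{document}
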